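\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Additive group quotients of affine $4$-space]{On additive group quotients of affine $4$-space which are not complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

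\subjclass[2020]{14R20, 13N15, 13A50, 14M10}

\begin{abstract}
By results of S.~M.~Bhatwadekar and D.~Daigle \cite{BD}, the quotient of $\A^4$ by an additive group action which preserves a coordinate is a local complete intersection. S.~M.~Bhatwadekar, N.~Gupta and S.~A.~Lokhande \cite{BGL} showed that it is even a hypersurface when its singularities are isolated. We prove that both statements fail for general actions. For every $c\geq4$, we construct an explicit $\Ga$-action on $\A^4$ whose quotient is an affine threefold with a single singular point, at which it has embedding codimension $c$ and requires at least $c(c-1)/2$ equations. So four is the least number of variables in which the kernel of a locally nilpotent derivation can fail to be a complete intersection. We also show that isolated singularities of affine quotients of affine spaces by additive group actions are always rational.
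\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Algebraic actions of the additive group $\Ga$ on $\A^n_k$ correspond to locally nilpotent derivations $\partial$ of the polynomial ring in $n$ variables, and the ring of invariants of an action is the kernel $A$ of $\partial$. This ring is always factorial, and M.~Miyanishi raised the problem of deciding which other properties of polynomial rings it inherits (see the introduction of \cite{BGL}). For $n\leq3$ it is itself a polynomial ring \cite{Mi}. For $n\geq5$ it need not even be finitely generated \cite{DF99}.

In the intermediate case $n=4$, the published structure results concern mainly the derivations which annihilate a coordinate. D.~Daigle and G.~Freudenburg proved that the kernel of a triangular derivation is finitely generated \cite{DF01a}, although the number of generators is unbounded \cite{DF01b}. S.~M.~Bhatwadekar and D.~Daigle \cite{BD} extended finite generation to all derivations annihilating a coordinate $x$. Their description shows that, locally over $\Spec(k[x])$, the kernel is obtained from a polynomial ring by repeatedly adjoining one variable and one relation (see \cite[\S3]{BGL}). The quotient $\Spec(A)$ is therefore a \emph{local complete intersection}. If in addition its singularities are isolated, then it is a \emph{hypersurface} in $\A^4_k$, by a theorem of S.~M.~Bhatwadekar, N.~Gupta and S.~A.~Lokhande \cite[\S3]{BGL}.

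This leads to the question whether the quotient of $\A^4_k$ by an arbitrary $\Ga$-action with finitely generated invariants is a local complete intersection. To our knowledge, it has remained open. We answer it in the negative, even for isolated singularities.

\begin{thm*}
For every integer $c\geq4$ there is a locally nilpotent derivation of $k[x,y,z,w]$ whose kernel $A$ has the following properties.

\emph{1)} It is generated by $c+3$ elements, and the threefold $\Spec(A)$ has exactly one singular point.

\emph{2)} At this point, the embedding dimension is $c+3$ and the minimal number of defining equations is at least $c(c-1)/2$.

\noindent In particular, $\Spec(A)$ is not a local complete intersection.
\end{thm*}

The construction relies on two known devices. The first is the local slice construction of G.~Freudenburg \cite{Fr97, Fr98}. It provides derivations of $k[x,y,z]$ with two invariants $F$ and $G$ and an element $R$ whose derivative is $FG$. The second goes back to the fibre product argument of W.~Danielewski \cite{Dan}: an additional variable $w$ makes it possible to change the gluing data of an $\A^1$-fibration. We extend the derivation so that $T=R^j+FGw$ becomes invariant. The kernel is then the intersection of the coordinate rings of two families of Danielewski surfaces. The main point is that, for suitable large $j$, this intersection has an explicit basis over $k[F,G]$ whose multiplication table agrees to a high order with that of a cyclic quotient singularity.

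All the quotients obtained here are singular. So our results do not decide whether a smooth quotient of $\A^4_k$ is an affine space, nor the related question of G.~Freudenburg on the Russell cubic recalled in \cite{BGL}.

The article is divided as follows. Section 1 collects some elementary facts and describes the quotient singularities which serve as models. In section 2, we define a class of affine threefolds and determine their singular points. In section 3, we realise suitable members of this class as quotients of $\A^4_k$ (Theorem \ref{thm:kernel}) and deduce the above result (Corollary \ref{cor:main}). In the last section, we show that rationality of isolated singularities, in contrast, holds for all affine quotients of $\A^n_k$ by $\Ga$.

\section{Preliminaries}

\subsection{Locally nilpotent derivations}

\begin{para}\label{txt:lnd}
A $k$-derivation $\partial$ of an integral $k$-algebra $B$ is \emph{locally nilpotent} if each element of $B$ is annihilated by a power of $\partial$. Its kernel $A$ is then \emph{factorially closed} in $B$, which means that every divisor in $B$ of a nonzero element of $A$ belongs to $A$. A factorially closed subring of a factorial ring is factorial. We refer to \cite[Chapter 1]{Fr17} for these facts. When $A$ is finitely generated, we call $\Spec(A)$ the \emph{quotient} of the corresponding $\Ga$-action.
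\end{para}

\noindent Kernels will be identified by means of the following standard observation.

\begin{lem}\label{lem:saturation}
Let $S\subset S'$ be integral domains and let $g\in S$ be nonzero. If $S/gS\rightarrow S'/gS'$ is injective, then $S[g^{-1}]\cap S'=S$.
\end{lem}

\begin{proof}
Let $f\in S[g^{-1}]\cap S'$ and let $r\geq0$ be minimal such that $g^rf\in S$. If $r\geq1$, then $g^rf\in gS'\cap S=gS$. Thus $g^{r-1}f\in S$, a contradiction.
\end{proof}

\subsection{The number of equations of a singularity}

\begin{para}\label{txt:equations}
Let $(\mathcal{O},\m)$ be the local ring of a variety at a closed point. Write $\mathcal{O}=S/I$, where $(S,\n)$ is a regular local ring and $I\subset\n^2$. Then $\dim S=\dim_k\m/\m^2$ is the \emph{embedding dimension} of $\mathcal{O}$, the difference $\dim S-\dim\mathcal{O}$ is its \emph{embedding codimension}, and $\dim_k I/\n I$ is its \emph{minimal number of defining equations}. The ring $\mathcal{O}$ is a complete intersection if and only if the last two numbers are equal.

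The space $I/\n I$ surjects onto $(I+\n^3)/\n^3$, which is the kernel of $\n^2/\n^3\rightarrow\m^2/\m^3$. Hence
\begin{equation}\label{eq:quadrics}
\dim_k I/\n I\;\geq\;\dim_k\Ker\left(\operatorname{Sym}^2(\m/\m^2)\rightarrow\m^2/\m^3\right).
\end{equation}
The embedding dimension and the right hand side of \eqref{eq:quadrics} depend only on the algebra $\mathcal{O}/\m^3$.
\end{para}

\subsection{Some cyclic quotient singularities}

\begin{notation}\label{not:Lambda}
Throughout, $d,e\geq2$ are coprime integers. The group $\Gamma=\mu_d\times\mu_e$ acts on $\A^3_k=\Spec(k[X,Y,Z])$ by
\[
(\zeta,\xi)\cdot(X,Y,Z)=(\zeta X,\xi Y,\zeta^{-1}\xi^{-1}Z).
\]
We denote by $\Lambda=\Lambda_{d,e}$ the ring of invariants. The image of the origin in $\Spec(\Lambda)$ is called the \emph{vertex}.
\end{notation}

\begin{para}\label{txt:Lambda}
A monomial $X^aY^bZ^i$ is invariant exactly when $a\equiv i \bmod d$ and $b\equiv i\bmod e$. Letting $F=X^d$, $G=Y^e$ and $T=XYZ$, we see that $\Lambda$ is the free $k[F,G]$-module with basis
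\[
t_i=F^{-\lfloor i/d\rfloor}G^{-\lfloor i/e\rfloor}T^i,\qquad i\geq0.
\]
Its multiplication is given by
\begin{equation}\label{eq:table}
t_it_j=\gamma_{ij}t_{i+j},\qquad
\gamma_{ij}=F^{\lfloor (i+j)/d\rfloor-\lfloor i/d\rfloor-\lfloor j/d\rfloor}\,G^{\lfloor (i+j)/e\rfloor-\lfloor i/e\rfloor-\lfloor j/e\rfloor}\in\{1,F,G,FG\}.
\end{equation}

The locus $\{F=G=0\}$ in $\Spec(\Lambda)$ is the image of the $Z$-axis. Since $d$ and $e$ are coprime, the points of this axis other than the origin have trivial stabilisers. So $\Spec(\Lambda)$ is smooth at their images. The vertex is singular, because none of the four monomials $X^d$, $Y^e$, $Z^{de}$ and $XYZ$ is a product of two nonconstant invariant monomials.
\end{para}

\noindent The abelian quotient singularities which are complete intersections were classified by K.~Watanabe \cite{Wa}. We only need the following direct computation.

\begin{lem}\label{lem:model}
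Suppose that $d=e+1$, and let $\m\subset\Lambda$ be the ideal of the vertex. Then $\dim_k\m/\m^2=e+5$, and the kernel of $\operatorname{Sym}^2(\m/\m^2)\rightarrow\m^2/\m^3$ has dimension at least $\binom{e+2}{2}$.
\end{lem}

\begin{proof}
Consider the $e+5$ invariant monomials
\[
G=Y^e,\qquad T=XYZ,\qquad t_d=YZ^d,\qquad v_h=X^{d-h}Z^{eh},\quad h=0,\ldots,d.
\]
We claim that they generate $\Lambda$. After dividing an invariant monomial $X^aY^bZ^i$ by a power of $T$, we may suppose that one of its exponents is zero. If $i=0$, it is a monomial in $v_0$ and $G$. If $b=0$, then $i=eh$ with $a+h\equiv0\bmod d$, so it is a product of the $v_h$'s. If $a=0$, then $i=dh$ with $b\equiv h\bmod e$, so it is a monomial in $t_d$, $G$ and $v_d$. This proves the claim.

None of these generators divides another one in $k[X,Y,Z]$. So their classes form a basis of $\m/\m^2$. Finally, the second row of the matrix
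\[
\begin{pmatrix} v_0&v_1&\cdots&v_{d-1}&T\\ v_1&v_2&\cdots&v_d&t_d\end{pmatrix}
\]
is the product of the first one by $Z^e/X$. Its $2\times2$ minors therefore vanish in $\Lambda$. As quadratic forms in the generators, they are the $\binom{d+1}{2}=\binom{e+2}{2}$ linearly independent quadrics which define a rational normal scroll.
\end{proof}

\section{Threefolds built from two families of Danielewski surfaces}

In this section, $F$, $G$ and $T$ are indeterminates, and all the rings considered are subrings of $P=k[F^{\pm1},G^{\pm1}][T]$. Leading terms and leading coefficients are taken with respect to $T$. We view $\Lambda$ as the subring of $P$ spanned over $k[F,G]$ by the monomials $t_i$.

\begin{defn}\label{def:A}
Given integers $p\geq e$ and $q\geq d$, we let $\psi=T^e-F^p$ and $\varphi=T^d-G^q$, and we put
\[
A'=k\left[F^{\pm1},G,T,\psi/G\right],\qquad A''=k\left[F,G^{\pm1},T,\varphi/F\right],\qquad A=A_{d,e,p,q}=A'\cap A''.
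\]
\end{defn}

\subsection{A basis of $A$ over $k[F,G]$}

\begin{para}\label{txt:charts}
The ring $k[F^{\pm1},G,T,U]/(GU-\psi)$ is spanned over $k[F^{\pm1},G]$ by the monomials $T^rU^b$, where $0\leq r<e$ and $b\geq0$. The substitution $U\mapsto\psi/G$ sends them to elements of $A'$ with leading terms $G^{-b}T^{r+eb}$, which are linearly independent. The same argument applies to $A''$, and so
\[
A'\simeq k[F^{\pm1},G,T,U]/(GU-T^e+F^p),\qquad A''\simeq k[F,G^{\pm1},T,V]/(FV-T^d+G^q).
\]
Thus $\Spec(A')$ and $\Spec(A'')$ are families of Danielewski surfaces over the punctured line. Both are smooth by the Jacobian criterion, since $pF^{p-1}$ is a unit of $A'$ and $qG^{q-1}$ is a unit of $A''$.

These bases also show that an element of $A'$ of degree $i$ in $T$ has its leading coefficient in $G^{-\lfloor i/e\rfloor}k[F^{\pm1},G]$, and that such an element of $A''$ has its leading coefficient in $F^{-\lfloor i/d\rfloor}k[F,G^{\pm1}]$. Therefore
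\begin{equation}\label{eq:bound}
\text{the leading term of an element of $A$ of degree $i$ in $T$ lies in } k[F,G]\,t_i.
\end{equation}
The next result says that this bound is attained in every degree.
\end{para}

\begin{notation}\label{not:u}
For $0\leq i\leq de$, we write $a=\lfloor i/d\rfloor$ and $b=\lfloor i/e\rfloor$, and we let
\[
u_i=F^{-a}G^{-b}\left(T^{i-eb}\psi^b+T^{i-da}\varphi^a-T^i\right).
\]
We put $s=u_{de}$, and we define $u_i$ for all $i\geq0$ by the rule $u_{i+de}=su_i$. Since $t_{i+de}=t_{de}t_i$, the leading term of $u_i$ is $t_i$ for every $i$.
\end{notation}

\begin{prop}\label{prop:basis}
The elements $u_i$, $i\geq0$, form a basis of $A$ over $k[F,G]$. Consequently:

\emph{1)} $A$ is a free module of rank $de$ over the polynomial ring $k[F,G,s]$. In particular, it is a finitely generated domain of dimension three.

\emph{2)} $A[F^{-1}]=A'$ and $A[G^{-1}]=A''$.
\end{prop}

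\begin{proof}
Let $0\leq i\leq de$, so that $a\leq e\leq p$ and $b\leq d\leq q$. The polynomial $T^{i-da}\varphi^a-T^i$ is divisible by $G^q$ in $k[G,T]$. Hence
\[
u_i=F^{-a}T^{i-eb}(\psi/G)^b+F^{-a}G^{-b}\left(T^{i-da}\varphi^a-T^i\right)
\]
belongs to $A'$. In the same way, $T^{i-eb}\psi^b-T^i$ is divisible by $F^p$, and so $u_i\in A''$. It follows that $u_i\in A$ for all $i\geq0$.

The $u_i$'s are linearly independent because their degrees in $T$ are distinct. By \eqref{eq:bound}, the leading term of a nonzero element of $A$ can be cancelled by subtracting an element of some $k[F,G]u_i$. By induction on the degree, the $u_i$'s span $A$.

For 1), note that $s$ has positive degree in $T$, so that $F$, $G$ and $s$ are algebraically independent, and that $u_0,\ldots,u_{de-1}$ is a basis of $A$ over $k[F,G,s]$. For 2), the same induction shows that the $u_i$'s span $A'$ over $k[F^{\pm1},G]$ and span $A''$ over $k[F,G^{\pm1}]$.
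\end{proof}

\subsection{The singular point of $\Spec(A)$}

When $p$ and $q$ are large, the threefold $\Spec(A)$ is close to $\A^3_k/\Gamma$ along the locus $\{F=G=0\}$, in the following sense.

\begin{thm}\label{thm:jets}
Let $N\geq2$ be an integer, and suppose that $p>(N+1)e$ and $q>(N+1)d$. Then the $k[F,G]$-linear map $t_i\mapsto u_i$ induces an isomorphism of algebras
\[
\Lambda/(F,G)^N\Lambda\stackrel{\sim}{\longrightarrow}A/(F,G)^NA.
\]
The threefold $\Spec(A)$ has exactly one singular point. If $\m_A$ is its ideal and $\m_\Lambda$ is the ideal of the vertex, then $A/\m_A^N\simeq\Lambda/\m_\Lambda^N$. Moreover, the $k$-algebra $A$ is generated by $\dim_k\m_A/\m_A^2$ elements.
\end{thm}

\begin{proof}
We grade $P$ by the rational weights
\[
\operatorname{wt}(T)=1,\qquad\operatorname{wt}(F)=\alpha=e/p,\qquad\operatorname{wt}(G)=\beta=d/q.
\]
Then $\psi$ and $\varphi$ are homogeneous of weights $e$ and $d$. So $u_i$ is homogeneous of weight $i-\alpha\lfloor i/d\rfloor-\beta\lfloor i/e\rfloor$. By hypothesis, $\alpha$ and $\beta$ are smaller than $1/(N+1)$. Hence
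\begin{equation}\label{eq:gap}
\operatorname{wt}(u_{i+1})-\operatorname{wt}(u_i)\geq1-\alpha-\beta>\frac{N-1}{N+1}\qquad\text{for all } i\geq0.
\end{equation}
In particular, $A$ is positively graded, with $k$ as its part of weight zero.

By \eqref{eq:table}, the elements $u_iu_j$ and $\gamma_{ij}u_{i+j}$ have the same leading term and the same weight. Proposition \ref{prop:basis} then gives
\[
u_iu_j=\gamma_{ij}u_{i+j}+\sum_{h<i+j}c_hu_h,
\]
where each $c_h\in k[F,G]$ is either zero or homogeneous of weight $\operatorname{wt}(\gamma_{ij})+\operatorname{wt}(u_{i+j})-\operatorname{wt}(u_h)$. By \eqref{eq:gap}, this weight exceeds $(N-1)/(N+1)$. On the other hand, a monomial in $F$ and $G$ of total degree at most $N-1$ has weight smaller than $(N-1)/(N+1)$. So every $c_h$ lies in $(F,G)^N$. The multiplication tables of $\Lambda$ and $A$ thus agree modulo $(F,G)^N$, which proves the first assertion.

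This isomorphism induces a bijection between the maximal ideals of $\Lambda$ and of $A$ which contain $F$ and $G$. Since the $N$-th power of such an ideal contains $(F,G)^N$, corresponding ideals have isomorphic quotients by their $N$-th powers. As $N\geq2$, the Zariski tangent spaces at corresponding points have the same dimension. It follows from \ref{txt:Lambda} that $\Spec(A)$ has exactly one singular point on $\{F=G=0\}$, namely the one which corresponds to the vertex. The complement of this locus is covered by $\Spec(A')$ and $\Spec(A'')$, which are smooth by \ref{txt:charts}.

Finally, $\m_A$ is generated by $F$, $G$ and the $u_i$, $i\geq1$. So it is the ideal spanned by the elements of positive weight, and homogeneous elements whose classes form a basis of $\m_A/\m_A^2$ generate $A$ as an algebra.
\end{proof}

\section{Additive group actions on $\A^4_k$ and their quotients}

We now show that for all coprime $d,e\geq2$, there are arbitrarily large $p$ and $q$ for which $A_{d,e,p,q}$ is the kernel of a locally nilpotent derivation in four variables.

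\subsection{Actions on $\A^3_k$}

The derivations below are instances of the local slice construction \cite{Fr97}. For $e=2$ and $m=3$ one recovers, up to signs, the example of \cite{Fr98}. We verify directly the properties that we use.

\begin{notation}\label{not:FGR}
We fix positive integers $m$ and $l$ such that $me-1=dl$. In $B_0=k[x,y,z]$, we let
\[
F=y^e-xz,\qquad R=x^m+yF,\qquad G=zF^e+x^{m-1}\sum_{i=0}^{e-1}R^i(yF)^{e-1-i}.
\]
\end{notation}

\begin{para}\label{txt:B0}
Since $x^m=R-yF$, we have $xG=xzF^e+R^e-y^eF^e$, that is,
\begin{equation}\label{eq:xG}
xG=R^e-F^{e+1}.
\end{equation}
The polynomial $F$ is irreducible, and
\begin{equation}\label{eq:modF}
R\equiv x^m,\qquad G\equiv x^{me-1}=x^{dl}\qquad\bmod F.
\end{equation}
In particular, $F$ and $G$ are coprime.

Once $F$ is inverted, the formulas defining $R$ and $G$ can be solved for $y$ and then for $z$. So the three-dimensional domain $B_0[F^{-1}]$ is generated by $F^{\pm1}$, $G$, $R$ and $x$. As the relation \eqref{eq:xG} is irreducible, we obtain
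\begin{equation}\label{eq:B0F}
B_0[F^{-1}]\simeq k[F^{\pm1},G,R,x]/(xG-R^e+F^{e+1}),\qquad B_0[(FG)^{-1}]=k[F^{\pm1},G^{\pm1}][R],
\end{equation}
where $F$, $G$ and $R$ are algebraically independent.
\end{para}

\begin{lem}\label{lem:Delta}
The derivation $\Delta=FG\,\partial/\partial R$ of $k[F^{\pm1},G^{\pm1}][R]$ maps $B_0$ into itself.
\end{lem}

\begin{proof}
From \eqref{eq:xG} and $yF=R-x^m$, we get
\[
\Delta x=eFR^{e-1},\qquad\Delta y=G-me\,x^{m-1}R^{e-1}.
\]
Applying $\Delta$ to the formulas defining $F$ and $G$ now shows that $x\Delta z$ and $F^e\Delta z$ belong to $B_0$. Since $x$ and $F$ are coprime, $\Delta z\in B_0$.
\end{proof}

\subsection{Actions on $\A^4_k$}

\begin{para}\label{txt:partial}
Let $h$ be a positive integer coprime to $de$, and put
\[
j=lh,\qquad p=(e+1)j,\qquad q=mh.
\]
We take $h$ so large that $q\geq d$; the inequality $p\geq e$ is automatic. The relation $me-1=dl$ shows that $l$ is coprime to $e$ and that $m$ is coprime to $d$. Hence
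\begin{equation}\label{eq:coprime}
\gcd(e,p)=\gcd(d,q)=1.
\end{equation}

We extend $\Delta$ to $B=k[x,y,z,w]$ by $\Delta w=0$, and we let
\[
\partial=\Delta-jR^{j-1}\frac{\partial}{\partial w},\qquad T=R^j+FGw.
\]
Then $\partial F=\partial G=\partial T=0$ and $\partial R=FG$. By \eqref{eq:B0F}, the elements $F$, $G$, $T$ and $R$ are algebraically independent, and $B[(FG)^{-1}]=P[R]$, where $P=k[F^{\pm1},G^{\pm1}][T]$. On this ring, $\partial$ is the $P$-derivation $FG\,\partial/\partial R$. So $\partial$ is a locally nilpotent derivation of $B$, with kernel $B\cap P$.
\end{para}

\begin{thm}\label{thm:kernel}
The kernel of $\partial$ is the ring $A_{d,e,p,q}$ of Definition \ref{def:A}.
\end{thm}

\begin{proof}
Since $F$ and $G$ are coprime, $B=B[F^{-1}]\cap B[G^{-1}]$. So it is enough to prove that
\[
B[F^{-1}]\cap P=A'\qquad\text{and}\qquad B[G^{-1}]\cap P=A''.
\]

1) By \eqref{eq:xG}, $G$ divides $R^{je}-F^{j(e+1)}$ in $B_0$. Expanding $T^e=(R^j+FGw)^e$, we find that $U=\psi/G$ belongs to $B$ and that
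\[
U\equiv U_0+eR^{j(e-1)}F\,w\quad\bmod GB
\]
for some $U_0\in B_0$. In particular, $A'\subset B[F^{-1}]$. By \ref{txt:charts} and \eqref{eq:B0F}, this inclusion induces modulo $G$ a homomorphism
\[
A'/GA'=\left(k[F^{\pm1},T]/(T^e-F^p)\right)[U]\longrightarrow\left(k[F^{\pm1},R]/(R^e-F^{e+1})\right)[x,w].
\]
Its source is a domain of dimension two by \eqref{eq:coprime}, and its target is a domain. The image of $F$ is nonconstant and does not involve $w$, whereas the image of $U$ has degree one in $w$. So these two images are algebraically independent, and the homomorphism is injective. Since $A'[G^{-1}]=P$, Lemma \ref{lem:saturation} gives $B[F^{-1}]\cap P=A'$.

2) By \eqref{eq:modF}, both $R^{jd}$ and $G^q$ are congruent to $x^{mlhd}$ modulo $F$. Hence $V=\varphi/F$ belongs to $B$, and
\[
V\equiv V_0+dR^{j(d-1)}G\,w\quad\bmod FB
\]
for some $V_0\in B_0$. So $A''\subset B[G^{-1}]$, and we obtain a homomorphism
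\[
A''/FA''=\left(k[G^{\pm1},T]/(T^d-G^q)\right)[V]\longrightarrow(B_0/FB_0)[G^{-1}][w].
\]
Again, the source is a domain of dimension two by \eqref{eq:coprime}, and the target is a domain. By \eqref{eq:modF}, the image of $G$ is the nonconstant function $x^{dl}$, and the image of $V$ has degree one in $w$. So this homomorphism is injective too. Since $A''[F^{-1}]=P$, Lemma \ref{lem:saturation} gives $B[G^{-1}]\cap P=A''$.
\end{proof}

\noindent As $p$ and $q$ tend to infinity with $h$, Theorems \ref{thm:jets} and \ref{thm:kernel} have the following consequence.

\begin{thm}\label{thm:realisation}
Let $d,e\geq2$ be coprime and let $N\geq2$. There is a $\Ga$-action on $\A^4_k$ whose ring of invariants $A$ is finitely generated, such that $\Spec(A)$ has a unique singular point, and such that the ideal $\m_A$ of this point satisfies
\[
A/\m_A^N\simeq\Lambda_{d,e}/\m_\Lambda^N.
\]
The algebra $A$ is generated by $\dim_k\m_\Lambda/\m_\Lambda^2$ elements.
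\end{thm}

\noindent We can now prove the theorem stated in the introduction.

\begin{cor}\label{cor:main}
For every $c\geq4$, there is a $\Ga$-action on $\A^4_k$ whose quotient is a closed subvariety of dimension three of $\A^{c+3}_k$ with a unique singular point. At this point, the quotient has embedding codimension $c$ and at least $c(c-1)/2$ defining equations. It is not a local complete intersection.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:realisation} with $e=c-2$, $d=c-1$ and $N=3$. By \ref{txt:equations} and Lemma \ref{lem:model}, the singular point has embedding dimension $e+5=c+3$, and its minimal number of defining equations is at least $\binom{c}{2}$. This number exceeds $c$ because $c\geq4$.
\end{proof}

\begin{example}\label{exa:first}
For $c=4$ we can take $e=2$, $d=3$, $m=2$, $l=1$ and $h=7$. Then $p=21$ and $q=14$ satisfy the hypothesis of Theorem \ref{thm:jets} with $N=3$. We have
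\[
F=y^2-xz,\qquad R=x^2+yF,\qquad G=zF^2+2xyF+x^3,
\]
and the derivation is
\[
\partial=2FR\,\frac{\partial}{\partial x}+(G-4xR)\frac{\partial}{\partial y}+(2F^2-6yR)\frac{\partial}{\partial z}-7R^6\frac{\partial}{\partial w}.
\]
Its kernel is minimally generated by the seven polynomials $F$, $G$, $T=R^7+FGw$ and
\[
u_2=\frac{T^2-F^{21}}{G},\qquad u_3=\frac{T^3-F^{21}T-G^{14}}{FG},\qquad u_4=\frac{(T^2-F^{21})^2-G^{14}T}{FG^2},
\]
\[
u_6=\frac{(T^2-F^{21})^3+(T^3-G^{14})^2-T^6}{F^2G^3}.
\]
The quotient is a threefold in $\A^7_k$ which is smooth outside the origin. Its ideal cannot be generated by fewer than six elements near the origin.
\end{example}

\begin{rem}
In view of the results of \cite{BD} and \cite{BGL} recalled in the introduction, none of the derivations in Corollary \ref{cor:main} annihilates a coordinate of $k[x,y,z,w]$.
\end{rem}

\section{Rationality of isolated singularities of additive group quotients}

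The isolated singularities of a quotient of $\A^4_k$ thus have unbounded embedding dimension. They are nevertheless subject to a restriction, which holds in any number of variables. The proof compares differential forms on a variety and on a resolution, in the manner of H.~Flenner and M.~Zaidenberg \cite{FZ}, and the statement may well be known to experts.

\begin{prop}\label{prop:rational}
Let $A$ be a finitely generated factorially closed subalgebra of $B=k[x_1,\ldots,x_n]$. Then every isolated singular point of $\Spec(A)$ is canonical, and hence rational and Gorenstein. In particular, this holds for the singular points of the quotients in Theorem \ref{thm:realisation}.
\end{prop}

\begin{proof}
Let $o$ be an isolated singular point of $W=\Spec(A)$, with ideal $\m$. Since $A$ is factorial, $W$ is normal, its dimension $r$ is at least $2$, and its canonical sheaf is trivial. Let $\overline{W}$ be a normal projective completion of $W$ and let $\pi:\widetilde{W}\rightarrow\overline{W}$ be a projective resolution. Denote by $\mathcal{G}\subset\omega_{\overline{W}}$ the subsheaf which coincides with $\omega_{\overline{W}}$ near $o$ and with $\pi_*\omega_{\widetilde{W}}$ outside $o$. It is well defined because the two sheaves agree on a punctured neighbourhood of $o$. We have an exact sequence
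\[
0\longrightarrow\pi_*\omega_{\widetilde{W}}\longrightarrow\mathcal{G}\longrightarrow\mathcal{Q}\longrightarrow0,
\]
where $\mathcal{Q}$ is supported at $o$.

The variety $\widetilde{W}$ is unirational, so $H^{r-1}(\widetilde{W},\mathcal{O}_{\widetilde{W}})=0$. By Serre duality, $H^1(\widetilde{W},\omega_{\widetilde{W}})=0$. The group $H^1(\overline{W},\pi_*\omega_{\widetilde{W}})$ injects into the latter by the Leray spectral sequence. Hence $H^0(\overline{W},\mathcal{G})$ surjects onto $\mathcal{Q}_o$.

We claim that $H^0(\overline{W},\mathcal{G})=0$. A section $\eta$ of $\mathcal{G}$ is a rational $r$-form which is regular on $\widetilde{W}\setminus\pi^{-1}(o)$. The inclusion $A\subset B$ defines a dominant rational map $f:\mathbb{P}^n_k\dashrightarrow\widetilde{W}$, and no prime divisor of $\mathbb{P}^n_k$ is sent into $\pi^{-1}(o)$. For the hyperplane at infinity, this is because the nonconstant elements of $A$ have a pole along it. If a divisor $\{g=0\}$ with $g\in B$ irreducible were sent into $\pi^{-1}(o)$, we would have $\m=gB\cap A$. As $A$ is factorially closed, this would give $g\in A$ and $\m=gA$, which is impossible since $r\geq2$. So $f^*\eta$ is regular in codimension one, and therefore on the whole of $\mathbb{P}^n_k$. Thus $f^*\eta=0$, and $\eta=0$ because $k$ has characteristic zero.

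It follows that $\mathcal{Q}=0$. This means that a generator of $\omega_W$ at $o$ is regular along $\pi^{-1}(o)$, so that $o$ is a canonical singularity. Canonical singularities are rational \cite{El}, and in particular Cohen--Macaulay. Since $\omega_W$ is invertible, $o$ is Gorenstein.
\end{proof}

\begin{example}
The hypothesis that the singular point is isolated cannot be dropped. By \cite[Theorem III]{BGL}, the hypersurface $\{u^mv=z^2+t^3\}$ is a quotient of $\A^4_k$ by a $\Ga$-action for every $m\geq1$. At a general point of the $v$-axis, it is \'etale locally the product of a line with the surface singularity $u^m=z^2+t^3$, which is not rational when $m\geq6$.
\end{example}

\end{document}
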